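\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\bu}{\bullet}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sgn}{\mathit{sgn}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\GRav}{\mathcal{GR}av}
\newcommand{\qLB}{q\mathcal L\mathit{ieb}_{-1,0}}
\newcommand{\HoqLB}{\mathcal H\mathit{oqlieb}_{-1,0}}
\newcommand{\half}{\tfrac12}

\begin{document}
\sloppy

\title{Deformation complexes of the gravity properad and moduli spaces $\cM_g$}
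\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.\ Merkulov made the compactly supported cohomology of the moduli spaces $\cM_{g,m+n}$ into a properad. He conjectured that the deformation complex of a quasi-Lie bialgebra structure in this properad computes $\prod_g H_c^\bu(\cM_g)$. We classify all such structures, correcting the one originally proposed, and lift them to the chain gravity properad. For the non-degenerate ones we compute the chain level deformation cohomology in every genus. For $g\geq 2$ it is $H_c^{\bu-1}(\cM_g)$, so the conjecture holds at the chain level. The complex built from cohomology groups has instead infinite-dimensional cohomology in every genus, and hence the chain gravity properad is not formal. We also compute, in positive genus, the cohomology of the odd Merkulov--Willwacher ribbon graph complex.
\end{abstract}

\maketitle
\tableofcontents

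\section{\bf Introduction}

Write $\cM_{g,N}$ for the moduli space of smooth genus $g$ curves with $N$ labelled points. The main theorem of \cite{Me} says that the spaces
$$
\GRav(m,n)=\prod_{2g+m+n\geq 3}H_c^{\bu-m}(\cM_{g,m+n})\ot\sgn_m,\qquad m\geq 1,\ n\geq 0,
$$
form a properad, the {\em gravity properad}. It is the cohomology of a dg properad $\cP$ of ribbon graphs, the {\em chain gravity properad}. The point $\cM_{0,3}$ contributes three classes
$$
[Q]\in\GRav(1,2),\qquad [\delta]\in\GRav(2,1),\qquad [\theta]\in\GRav(3,0).
$$
It is asserted in \cite{Me} that they define a morphism $j$ from the properad $\qLB$ of shifted quasi-Lie bialgebras, and that the complex
\begin{equation}\label{def}
\Def(\qLB\stackrel{j}{\to}\GRav)=\prod_{g,m,n}H_c^{\bu-1}(\cM_{g,m+n})^{\bS_m\times\bS_n}
\end{equation}
has infinitely many cohomology classes in genus one.\footnote{The sign representation in the definition of the deformation complex cancels the one in $\GRav(m,n)$.} That paper ends with two conjectures: (a) the cohomology of \eqref{def} is $\prod_{g\geq 1}H_c^\bu(\cM_g)$, and (b) it contains the cohomology of Kontsevich's odd graph complex.

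We settle these questions both for $\GRav$ and for $\cP$. The morphism $j$ has to be corrected first.

\medskip
{\sc Theorem A.} {\em Sending the three generators to $a[Q]$, $b[\delta]$, $c[\theta]$ defines a morphism $j_{a,b,c}:\qLB\to\GRav$ if and only if $ab=0$. There are no other morphisms. Each of them lifts, uniquely up to gauge equivalence, to a morphism $\mu:\HoqLB\to\cP$ from the minimal resolution of $\qLB$.}
\medskip

Proposition 3.7.1 of \cite{Me} has $abc\neq0$; one graph is missing in its proof (see \S\ref{drinfeld}). The construction of $\GRav$ is not affected. We call $j_{a,0,c}$ and its lifts {\em non-degenerate} if $ac\neq 0$. The deformation complexes split by genus, and our main result is the following.

\medskip
{\sc Theorem B.} {\em Let $\Def_g$ be the genus $g$ part of $\Def(\HoqLB\stackrel{\mu}{\to}\cP)$ for a non-degenerate $\mu$.
\begin{itemize}
\item[(i)] For $g\geq 2$ one has
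$$
H^{\bu}(\Def_g)\simeq H_c^{\bu-1}(\cM_g).
$$
More precisely, projection to the component $(m,n)=(1,0)$ embeds $H^\bu(\Def_g)$ into $H_c^{\bu-1}(\cM_{g,1})$, and the image is the pullback of $H_c^{\bu-1}(\cM_g)$.
\item[(ii)] $H^\bu(\Def_1)$ has dimension $1$ in degree $3$, has dimension $1+2\dim S_{2i+2}$ in degree $4i+2$ for each $i\geq 1$, and vanishes otherwise. Here $S_w$ is the space of cusp forms of weight $w$ for $SL_2(\mathbb Z)$.
\item[(iii)] $H^\bu(\Def_0)$ has dimension $2$ in each positive odd degree and vanishes otherwise.
\end{itemize}}
\medskip

Thus conjecture (a) is true at the chain level for all $g\geq2$. The condition $c\neq0$ is needed (\S\ref{proofB}). So is the passage to chains:

\medskip
{\sc Theorem C.} {\em For non-degenerate $j$ and every $g\geq0$, the genus $g$ cohomology of \eqref{def} contains a copy of
$$
\prod_{N\geq 1,\ 2g+N\geq 3}H_c^{\bu-1}(\cM_{g,N})^{\bS_N}.
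$$
In particular it is infinite-dimensional in every genus.}

\medskip
{\sc Theorem D.} {\em The chain gravity properad is not formal.}
\medskip

In \S\ref{odd} we deduce that the canonical map from odd graph cohomology, on which conjecture (b) is based, is not injective for either complex. We also show there that in positive genus $\Def_g$ is quasi-isomorphic, up to a shift, to the odd ribbon graph complex $\mathsf{RGC}_{0,1}$ of \cite{MW}; a relation between the two was suggested in \cite[\S3.2]{Me}. We do not determine the whole cohomology in Theorem C, and we do not compute the deformation complexes with $a=0$.

The closest earlier result concerns the {\em even} ribbon graph complex of \cite{MW}, the one with Bridgeland's differential. C\u ald\u araru conjectured that it computes $H_c^\bu(\cM_g)$, and Kalugin gave a proof in \cite{Ka}. That complex is built from the sign-isotypic parts of $H_c^\bu(\cM_{g,N})$, whereas ours is built from invariants. Our main step is a comparison of the two. For it we carry out, inside the properad of ribbon graphs, the classical construction of the symplectic groupoid of a linear Poisson structure \cite{CDW} and Drinfeld's integration of a Lie bialgebra \cite{Dr1}. The morphism $j_{a,0,c}$ is an analogue of Drinfeld's quasi-Lie bialgebra associated with a Casimir element \cite{Dr2}; see \cite{Sa} for the shifted Poisson point of view. We also include a different proof of Kalugin's theorem, in the precise form that we need. Non-formality of the gravity {\em modular} cooperad is due to Alm and Petersen \cite[Proposition 1.11]{AP}. Theorem D concerns a weaker structure, which has no self-gluings.

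\subsection{Notation}
The ground field $\K$ has characteristic zero, and differentials have degree $+1$. Boundaries of ribbon graphs are called {\em faces}. A subscript on a space of graphs denotes the genus. A triple $(g,m,n)$ is {\em stable} if $2g+m+n\geq3$. All our filtrations are descending and complete, and start with the whole complex. So a filtered map which is a quasi-isomorphism on graded pieces is a quasi-isomorphism.

\section{\bf Ribbon graphs with coloured faces and vertices}

\subsection{Reminder on properads of ribbon graphs (after \cite{MW,Me})}\label{reminder}
Let $\cR=\cR\mathcal Gra_0$. The space $\cR(m,n)$ is spanned by connected ribbon graphs with $m$ labelled faces (outputs) and $n$ labelled vertices (inputs). Edges have degree $1$, so they are ordered up to sign. To compose a vertex of $\Ga'$ with a face of $\Ga''$, one sums over all reattachments of the half-edges at that vertex to corners of that face which respect the cyclic orders. In $\Ga'\circ\Ga''$ the edges of $\Ga'$ come first. The single edge $Q\in\cR_0(1,2)$ and the single loop $\Delta\in\cR_0(2,1)$ are symmetric. They satisfy the Jacobi, co-Jacobi and Drinfeld relations \cite{MW}.

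In the twisted properad $\cT=\mathsf{tw}\cR$ the labelled vertices are called white, and unlabelled black vertices $\ga$ of degree $0$ are also allowed. The differential is
$$
d\Ga=\sum_{\rm faces}Q(\ga,-)\circ\Ga-(-1)^{|\Ga|}\Big(\sum_{\rm white}\Ga\circ Q(\ga,-)+\half\sum_{\rm black}\Ga\circ Q(\ga,\ga)\Big).
$$
The chain gravity properad $\cP\subset\cT$ is spanned by the graphs of stable type whose black vertices are at least trivalent. On $\cP$, the operator $-d$ is the sum of all vertex splittings which stay in $\cP$, with the new edge put first. For stable $(g,m,n)$ the inclusion $\cP_g(m,n)\subset\cT_g(m,n)$ is a quasi-isomorphism \cite[Proposition 3.5.1]{Me}.

We use the following form of the cell decomposition of Teichm\"uller space \cite{Ha,Lo}. Let $N\geq1$ and $2g+N\geq3$. Consider metric ribbon graphs $\Ga$ of genus $g$ with $N$ labels placed on distinct faces and vertices, so that all faces and all vertices of valence $\leq2$ are labelled. Equip each with a {\em marking}, that is, an isotopy class of identifications of its closed $N$-pointed surface $\Sigma_\Ga$ with a fixed one. The space of such graphs is $\Mod_{g,N}$-equivariantly homeomorphic to
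\begin{equation}\label{cells}
\mathrm{Teich}_{g,N}\times(\R_{\geq0}^N\setminus 0),
\end{equation}
where the second factor records perimeters, a vertex having perimeter zero.

For a $\Mod_{g,m+n}$-module $L$, let $\cP_g(m,n;L)$ be the span of marked graphs tensored with $L$ over that group. This is a complex of compactly supported cellular cochains, so
\begin{equation}\label{coh}
H^\bu(\cP_g(m,n;L))=H_c^\bu(\cM_{g,m+n}\times\R_{>0}^m;L).
\end{equation}
For $L=\K$ this is Theorem A of \cite{Me}. Harer's bound on the cohomological dimension \cite{Ha} gives
\begin{equation}\label{harer}
H_c^k(\cM_{g,N})=0\quad\text{for } k<2g-3+N,\ \text{and for } k<2g-2+N \text{ if } g\geq1.
\end{equation}

\subsection{Turning an input into an output}
The loop at a black vertex, $t=\Delta(\ga)\in\cT_0(2,0)$, is a cocycle, because the black $2$-gon has an odd automorphism. The next lemma is close to the Koszul resolution used in \cite{CCT}.

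\subsubsection{\bf Lemma}\label{nondeg}
{\em Let $m\geq1$ and let $(g,m,n+1)$ be stable. For every $L$, composition with $t$ is a quasi-isomorphism $\cP_g(m,n+1;L)\to\cP_g(m+1,n;L)[1]$. For $L=\K$ the same therefore holds in $\cT$.}

\begin{proof}
The map makes a white vertex black and inserts a small loop into one of its corners, in all possible ways. Consider the part of \eqref{cells} where the first $m$ perimeters are positive, the next is arbitrary, and the other $n$ vanish. A cell on which the $(m+1)$-st perimeter is positive has a codimension one side on which it vanishes exactly when that face is bounded by a single loop at a black vertex. So the cone of our map computes $H_c^\bu(\cM_{g,m+n+1}\times\R_{>0}^m\times[0,\infty);L)$, which is zero.
\end{proof}

\subsection{Functions, vectors and derivations}
Let $\cQ$ be a properad. Let $A$ and $B$ be finite sets of graded symbols, the {\em face colours} and the {\em vertex colours}. Elements of
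$$
\cQ[A;B]=\prod_{m\geq1,\,n\geq0}\cQ(m,n)\ot_{\bS_m\times\bS_n}\big((\K A)^{\ot m}\ot(\K B)^{\ot n}\big)
$$
are called {\em functions}. A {\em vector} is a similar series in which one output is left uncoloured, and a {\em covector} is one in which one input is left uncoloured. By means of the unit, each vertex colour is a vector and each face colour is a covector. Composition pairs a covector $\omega$ and a vector $v$ into a function $\langle\omega,v\rangle$.

Vectors can be substituted for vertex colours. A {\em derivation} is specified by a vector for each vertex colour and a covector for each face colour. It acts by the Leibniz rule and does not touch uncoloured legs.

Let $x$ be a face colour of degree $-1$ and $u$ a vertex colour of degree $0$. Composing an $x$-output of one function with a $u$-input of another, and antisymmetrizing, gives the bracket $\{\ ,\ \}$ of \cite{MV}. It has degree $1$ and is a Lie bracket for the degrees $|F|+1$. Each $\{F,-\}$ is a derivation which kills all other colours.

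For $\cQ=\mathcal End_V$ these are the usual operations on formal power series. They involve only compositions along trees. Hence the chain rule, and the fact that a commutator of derivations is a derivation, hold in any properad by associativity, with Koszul signs. Colours have degree $0$ unless we say otherwise.

\subsection{Adding a vertex colour}
Let $B$ be a set of vertex colours containing $u$. Let $\cR_g(m;B)$ be spanned by graphs with $m$ labelled faces and $B$-coloured vertices. Its differential $q$ acts on each $v\in B$ by $v\mapsto-\half Q(v,v)$, and on each face by composition with $Q(u,-)$. Thus $\cR_g(m;\{u\})=\cT_g(m,0)$. The following lemma is a variant of Willwacher's argument for removing univalent vertices \cite{Wi}.

\subsubsection{\bf Lemma}\label{colour}
{\em If $(g,m)\neq(0,1)$ and $w\notin B$, then $\cR_g(m;B)\to\cR_g(m;B\cup\{w\})$ is a quasi-isomorphism.}

\begin{proof}
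The graphs containing a $w$-vertex span a complementary subcomplex. We show that it is acyclic. None of these graphs is a tree. Call a univalent $w$-vertex a {\em leaf} if its neighbour also has colour $w$. Deleting all leaves at once gives the {\em core}. Filter by the number of vertices of the core. The induced differential attaches a leaf at a corner of a $w$-vertex of the core.

Fix the core $K$. Before taking coinvariants under its automorphisms, we have a tensor product of complexes, one for each corner of each $w$-vertex of $K$. Such a complex has a basis $e_k$, where $k$ is the number of leaves in the corner, and its differential is $e_k\mapsto\pm\sum_{i=0}^k(-1)^ie_{k+1}$. Here $k\geq1$ if the vertex is a leaf of $K$, and $k\geq0$ otherwise. In the second case the complex is acyclic. This case occurs, since $K$ contains a $w$-vertex and two leaves of $K$ cannot be adjacent.
\end{proof}

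\section{\bf Quasi-Lie bialgebra structures in the gravity properad}

\subsection{Deformation complexes}\label{defcomplexes}
Colour all outputs by $x$, of degree $-1$, and all inputs by $y$. We get dg Lie algebras
$$
\fg=\cP[x;y][-1],\qquad \ft=\text{the stable part of }\cT[x;y][-1],\qquad \fh=\GRav[x;y][-1].
$$
The inclusion $\fg\subset\ft$ is a quasi-isomorphism in each arity. Both have cohomology $\fh$, which is the right hand side of \eqref{def}. A graph with $V$ vertices has degree $V+2g-1$ in $\ft$, so Maurer--Cartan elements and gauge transformations have genus zero.

Morphisms $\HoqLB\to\cP$ are the Maurer--Cartan elements $\mu\in\fg$, and the deformation complex of $\mu$ is $\fg^\mu=(\fg,d+\{\mu,-\})$; see \cite{MV} and \cite[\S4.1]{Me}. By \eqref{harer}, $\fh^1$ is three-dimensional and comes from $\cM_{0,3}$. So morphisms $\qLB\to\GRav$ are the elements $j\in\fh^1$ with $\{j,j\}=0$, and \eqref{def} is $\fh^j$.

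Let $\tau_k\in\cP_0(2,1)$ be a loop at a black vertex, joined to the white vertex by an edge lying in the face $k$. The loop is ordered last. Put $\delta=\tau_2-\tau_1$, and let $\theta\in\cP_0(3,0)$ be the planar theta graph. The classes of $Q$, $\delta$ and $\theta$ form a basis of $\fh^1$.

\subsection{The Drinfeld relation}\label{drinfeld}
Let $Q\circ_2\delta$ be the composite along the second face of $\delta$, with the input of $\delta$ labelled $1$.

\subsubsection{\bf Proposition}\label{fails}
{\em For either sign, the element
$$
\delta\circ Q\ \pm\ \big(1+(12)_{\rm in}\big)\big(1-(12)_{\rm out}\big)\,Q\circ_2\delta
$$
of $\cP_0(2,2)$ is not exact.}

\begin{proof}
For $\{i,j\}=\{1,2\}$ and $k\in\{1,2\}$ consider the following graphs. In each of them the loop is ordered last.
\begin{itemize}
\item $L_{ij}^k$ is a loop at the white vertex $i$, with an edge from $i$ to $j$ in the face $k$.
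\item $C_{ij}^k$ is a loop at a black vertex, with a path in the face $k$ going from that vertex to $i$ and then to $j$. The edges are ordered along the path.
\item $X_{ij}$ is a loop at a black vertex, with an edge to $i$ in the face $1$ and an edge to $j$ in the face $2$, in this order.
\end{itemize}
Define a linear form by $\ell(X_{ij})=\ell(C_{ij}^1)=1$, $\ell(C_{ij}^2)=-1$, and $\ell=0$ on all other graphs. It is symmetric in the inputs and antisymmetric in the outputs.

The graphs with two edges are the $L_{ij}^k$ and the double edge. The differential of the double edge contains no loops, so $\ell$ kills it. Modulo graphs other than the $C$'s and $X$'s,
$$
-dL_{ij}^2\equiv C_{ij}^2+X_{ij},\qquad -dL_{ij}^1\equiv C_{ij}^1-X_{ji}.
$$
Hence $\ell$ vanishes on coboundaries. On the other hand,
$$
\delta\circ Q=C_{12}^1+C_{21}^1-C_{12}^2-C_{21}^2,\qquad Q\circ_2\delta\equiv X_{12}-C_{12}^2 .
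$$
So the value of $\ell$ on our element is $4\pm4\cdot2\neq0$.
\end{proof}

The graph $X_{12}$ arises by attaching the new edge inside the loop. It is the term omitted in Step 1 of the proof of \cite[Proposition 3.7.1]{Me}.

\subsection{Proof of Theorem A}
The components of $\{j,j\}$ lie in $H_c^1(\cM_{0,4})^{\bS_m\times\bS_n}$ with $m+n=4$. The space $H_c^1(\cM_{0,4})$ is the permutation representation on the three boundary points modulo constants. It has no $\bS_3$-invariants, so only the component $(2,2)$ can be non-zero. That component is $ab$ times the Drinfeld relation. By Proposition \ref{fails} it vanishes exactly when $ab=0$.

Grade $\fg_0$ by $N=m+n$. Represent $j$ by a cocycle with $N=3$, and solve the Maurer--Cartan equation by induction on $N$. The obstruction at step $N$ has components in $H_c^1(\cM_{0,N})$. For $N=4$ it is $\half\{j,j\}=0$, and for $N\geq5$ the group vanishes.

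Suppose that two lifts agree below step $N$. Their difference at that step is a cocycle. It is exact: for $N=3$ by assumption, and for $N\geq4$ because $H_c^0(\cM_{0,N})=0$. A gauge transformation removes it, and the product of these transformations converges. \hfill$\square$

\subsubsection{\bf Remark}\label{reduction}
The same uniqueness holds in $\ft$, and $\fg^\mu\to\ft^\mu$ is a quasi-isomorphism by the filtration by $m+n$. Multiplying the component $(m,n)$ by $\alpha^{n-1}\beta^{m-1}$ is an automorphism of our Lie algebras. It takes $(a,b,c)$ to $(\alpha a,\beta b,\alpha^{-1}\beta^2c)$. So any two non-degenerate elements become equivalent over a quadratic extension of $\K$. These equivalences preserve the genus, and they preserve the projection to the component $(1,0)$ up to a scalar. It is therefore enough to prove Theorems B and C for one non-degenerate $\mu\in\ft$ and its class $j$.

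\section{\bf A symplectic groupoid in the properad of ribbon graphs}

\subsection{Reminder on the Bridgeland differential (after \cite{MW})}
Let $\xi$ be a face colour of degree $0$. Write $\Delta_\xi(u)$ for the vector obtained from $\Delta(u)$ by colouring one face by $\xi$. Define two derivations by
$$
\begin{aligned}
qu&=-\half Q(u,u), &\qquad q\xi&=\langle\xi,Q(u,-)\rangle,\\
\p u&=-\Delta_\xi(u), & \p\xi&=\half\langle\xi\ot\xi,\Delta(-)\rangle,
\end{aligned}
$$
and put $h=\half\langle\xi,Q(u,u)\rangle$. The Lie bialgebra relations give
$$
q^2=\p^2=[q,\p]=0,\qquad \p h=0.
$$
The even ribbon graph complex is $\sB=(\cR[\xi;u],q+\p)$. Let $\rho:\sB\to\cT(1,0)$ be the projection to graphs with one face.

\subsection{Source and target maps}
We now use the three colours $\xi,x,u$. The bracket pairs $x$ with $u$. The derivation $\kappa=\{\langle\xi,u\rangle,-\}$ sends $x$ to $\pm\xi$ and kills $\xi$ and $u$.

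\subsubsection{\bf Proposition}\label{groupoid}
{\em There are a function $\Theta(x,u)$ and vectors $s_\pm(x,u)$, of genus and degree zero, and derivations $\nabla,\hat q$ of degree one, with the following properties. Here $\iota$ denotes the substitution $u\mapsto s_+$, $\xi\mapsto\xi$.
\begin{itemize}
\item[(a)] $\{\Theta,\Theta\}=0$ and $\{\Theta,s_\pm\}=-\half Q(s_\pm,s_\pm)$.
\item[(b)] $s_\pm=u+\lambda_\pm\Delta_x(u)+O(x^2)$ with $\lambda_+\neq\lambda_-$.
\item[(c)] $\hat q=\{\Theta,-\}$ on $x$ and $u$. Moreover $\hat q\iota=\iota q$, $\nabla\iota=\iota\p$, and $\hat q^2=\nabla^2=[\hat q,\nabla]=0$.
\item[(d)] $\nabla$ raises the number of $\xi$-faces by one. Both $\nabla-\kappa$ and $\hat q$ raise the number of edges.
\end{itemize}}

\begin{proof}
The commutator of $\kappa$ with the derivation $\xi\mapsto\pm x$ counts coloured faces. So $\kappa$ is acyclic on graphs with at least one coloured face.

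\smallskip
{\sc Step 1}: $s_+$ and $\nabla$. Let $\p_\xi$ be the derivation which equals $\p$ on $\xi$ and kills $x$ and $u$. It squares to zero and is a derivation of the bracket. We solve
\begin{equation}\label{mc}
\p_\xi\sigma+\half\{\sigma,\sigma\}=0,\qquad \sigma=\langle\xi,s_+\rangle,\quad s_+=u+O(x),
\end{equation}
by induction on the number of edges. For $\sigma=\langle\xi,u\rangle$ the left hand side has one edge. For any $\sigma$ of degree zero it is killed by $\p_\xi+\{\sigma,-\}$. So its term with fewest edges is $\kappa$-closed, hence $\kappa$-exact, and a correction of $\sigma$ removes it.

Put $\nabla=\p_\xi+\{\sigma,-\}$, so that $\nabla^2=0$. Polarizing \eqref{mc} with a second colour $\eta$ gives
$$
\{\langle\xi,s_+\rangle,\langle\eta,s_+\rangle\}=-\langle\xi\ot\eta,\Delta(s_+)\rangle.
$$
This says that $\nabla s_+=\iota\p u$, and so $\nabla\iota=\iota\p$. Filtering by the number of edges, we obtain a Poincar\'e lemma:
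\begin{itemize}
\item[(P)] $\nabla$ is acyclic on functions. Setting $x=0$ is a bijection from the $\nabla$-closed vectors in $x,u$ to the vectors in $u$.
\end{itemize}

{\sc Step 2}: $\Theta$ and $\hat q$. We have $\nabla\iota h=\iota\p h=0$. By (P) there is a function $\Theta(x,u)$ with $\nabla\Theta=-\iota h$. Put $D=\{\Theta,-\}$. Since $\nabla\Theta=\{\Theta,\sigma\}=\langle\xi,Ds_+\rangle$, we get $Ds_+=-\half Q(s_+,s_+)$. The Jacobi identity then gives $D^2s_+=0$, that is, $\nabla\{\Theta,\Theta\}=0$. The function $\{\Theta,\Theta\}$ has no $\xi$-faces, so it vanishes by (P).

Define $\hat q$ as $D$ on $x,u$, and put $\hat q\xi=\langle\xi,Q(s_+,-)\rangle$. Then $\hat q\iota=\iota q$ and $\hat q^2=0$.

\smallskip
{\sc Step 3}: $[\hat q,\nabla]=0$. On $\xi$ this follows from $[q,\p]=0$. Let $f$ be a function of degree $-1$ in $x$, $u$ and auxiliary colours killed by our derivations. Put $w=\{f,s_+\}$. Then $\nabla f=-\langle\xi,w\rangle$ and $Dw=\{Df,s_+\}-Q(s_+,w)$. Hence
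$$
\hat q\nabla f=-\langle\xi,Q(s_+,w)+Dw\rangle=-\langle\xi,\{Df,s_+\}\rangle=-\nabla\hat qf.
$$
Taking for $f$ the pairing of $x$ or of $u$ with an auxiliary colour proves the claim.

\smallskip
{\sc Step 4}: $s_-$. By (P) there is a unique vector $s_-=u+O(x)$ with $\nabla s_-=0$. The vector $Ds_-+\half Q(s_-,s_-)$ is $\nabla$-closed by Step 3. Since $D$ does not lower the number of $x$-faces, this vector agrees at $x=0$ with the same expression for $s_+$, which is zero. So it vanishes by (P).

Finally, $\Delta_x(u)$ spans the vectors of genus and degree zero which are linear in $x$. This defines $\lambda_\pm$. The one-edge part of $\nabla(s_+-s_-)=\iota\p u$ is $(\lambda_+-\lambda_-)\kappa\Delta_x(u)=\p u$, so $\lambda_+\neq\lambda_-$.
\end{proof}

\subsection{A non-degenerate Maurer--Cartan element}

\subsubsection{\bf Lemma}\label{untwist}
{\em Let $\Theta\in\cR_0[x;u]$ be any function of degree zero with $\{\Theta,\Theta\}=0$ and $\{\Theta,u\}=-\half Q(u,u)+O(x)$. Then the stable part $\mu$ of $\Theta(x,\ga+y)$ is a Maurer--Cartan element of $\ft$. For $g\geq1$ the substitution $u\mapsto\ga+y$ is a quasi-isomorphism
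$$
(\cR_g[x;u],\{\Theta,-\})\longrightarrow\ft_g^\mu[1].
$$}

\begin{proof}
The part $\Theta_m$ of $\Theta$ with $m$ faces has two vertices and $m$ edges. By assumption $\{\Theta_1,-\}$ is the differential $q$ of Lemma \ref{colour}. So $\Theta_2$ is a cocycle with two edges in $\cT_0(2,0)$. The $2$-gon is zero. The other two graphs are loops with a pendant edge, and $d$ subdivides that edge, up to sign. Hence $\Theta_2=0$.

On $\cR[x;u,\ga]$ consider the derivation $D'$ which is $\{\Theta,-\}$ on $x,u$ and sends $\ga$ to $-\half Q(\ga,\ga)$. It squares to zero. The change of colours $y=u-\ga$ identifies this space with $\cT[x;y]$. The unstable part of $\Theta(x,\ga+y)$ consists of the terms of $\Theta_1$ with at most one $y$. In $D'y$, the term without $y$ cancels $-D'\ga$. The term linear in $y$, together with the action on $\ga$, gives $d$. Therefore $D'=d+\{\mu,-\}$.

It follows that $d\mu+\half\{\mu,\mu\}$ has zero bracket with $y$. Each of its terms has an $x$-face, so it is zero. For the last claim, filter by the number of faces and apply Lemma \ref{colour} with $w=\ga$.
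\end{proof}

From now on $\mu$ is the element obtained from Proposition \ref{groupoid}, and $j\in\fh^1$ is the class of its part with $m+n=3$. Put $t_x=\Delta_x(\ga)$ and $e_\pm=y+\lambda_\pm t_x$.

\subsubsection{\bf Lemma}\label{leading}
{\em In the cohomology of $\cT$ one has $\{j,e_\pm\}=-\half Q(e_\pm,e_\pm)$. The element $j$ is non-degenerate.}

\begin{proof}
The vector $w=s_\pm(x,\ga+y)-\ga$ equals $e_\pm$ up to terms of order $\geq2$ in $x,y$. It satisfies $D'w=-Q(\ga,w)-\half Q(w,w)$. Unlike $D'$, the differential $d$ also acts on the uncoloured face, by $Q(\ga,-)$. Hence
$$
dw+\{\mu,w\}+\half Q(w,w)=0.
$$
The quadratic part of this equation is the first claim.

The class $j$ has $a\neq0$, so $b=0$ by Theorem A. If $c=0$, then setting $y=0$ gives $\lambda_\pm^2Q(t_x,t_x)=0$ in cohomology. This is impossible, since one of the $\lambda_\pm$ is non-zero and $Q(t_x,t_x)\neq0$ by Lemma \ref{nondeg}.
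\end{proof}

\subsection{Comparison with the even ribbon graph complex}

\subsubsection{\bf Theorem}\label{comparison}
{\em For $g\geq1$ there is an isomorphism $H^\bu(\ft_g^\mu)\simeq H^\bu(\sB_g)$ which commutes, up to sign, with the projections to $H^\bu(\cT_g(1,0))$.}

\begin{proof}
Let $\sE=(\cR_g[\xi,x;u],\hat q+\nabla)$. The filtration by the number of edges leaves only $\kappa$, so $\sE$ is acyclic. The graphs with at least one $\xi$-face form a subcomplex $\sE'$, with quotient $(\cR_g[x;u],\{\Theta,-\})$. By Lemma \ref{untwist}, the connecting map gives $H^\bu(\ft_g^\mu)\simeq H^\bu(\sE')$. On graphs with one face it is $\kappa$, which only recolours the face. So it remains to prove that $\iota:\sB_g\to\sE'$ is a quasi-isomorphism.

Filter by the number $r\geq1$ of $\xi$-faces, and fix $r$. The differentials become $q$ and $\hat q$. There is a commutative square of complexes
$$
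\begin{array}{ccc}
\cR_g[\xi;u_+]&\stackrel{\iota}{\longrightarrow}&\cR_g[\xi,x;u]\\[1mm]
\downarrow&&\downarrow\\[1mm]
\cR_g[\xi;u_+,u_-,\ga]&\stackrel{\phi}{\longrightarrow}&\cR_g[\xi,x;u,\ga].
\end{array}
$$
On the left we have renamed $u$ to $u_+$. Each new colour $v\in\{u_-,\ga\}$ has differential $-\half Q(v,v)$. The map $\phi$ substitutes $s_\pm$ for $u_\pm$, and it is a chain map by Proposition \ref{groupoid}(a),(c). The vertical inclusions are quasi-isomorphisms by Lemma \ref{colour}; for the right one, filter first by the number of $x$-faces.

Now put $y_\pm=u_\pm-\ga$ and $y=u-\ga$. Filter the source of $\phi$ by the order in $y_\pm$, and the target by the order in $x,y$. On both sides the induced differential is the differential $d$ of $\cT$. The induced map is $y_\pm\mapsto y+\lambda_\pm t_x$. Since $\lambda_+\neq\lambda_-$, we may change colours in the source by $y_\pm=y+\lambda_\pm y'$. The map becomes $y\mapsto y$, $y'\mapsto t_x$. Up to coinvariants of symmetric groups, its components are the maps
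$$
\cT_g(r,n+m)\longrightarrow\cT_g(r+m,n)[m]
$$
which compose $m$ inputs with $t$. As $r\geq1$, they are quasi-isomorphisms by Lemma \ref{nondeg}.
\end{proof}

\section{\bf Cohomology of the deformation complexes}

\subsection{The even ribbon graph complex in genus $g\geq2$}
Let $p:\cM_{g,1}\to\cM_g$ be the universal curve. The pullback $p^*$ is injective on $H_c^\bu$, because $p_*(\psi\cdot p^*\omega)=(2g-2)\omega$. The next statement is C\u ald\u araru's conjecture (cf.\ \cite{Ka}), with the isomorphism specified.

\subsubsection{\bf Proposition}\label{even}
{\em For $g\geq2$, the map $\rho:H^\bu(\sB_g)\to H_c^{\bu-1}(\cM_{g,1})$ is injective, and its image is $p^*H_c^{\bu-1}(\cM_g)$.}

\begin{proof}
Graphs with all vertices at least trivalent span a subcomplex $\sB'\subset\sB_g$. The filtration by faces and \S\ref{reminder} show that this inclusion is a quasi-isomorphism. Put $G=\Mod_{g,1}$ and $\bar G=\Mod_g$. By the Birman exact sequence, the kernel of $G\to\bar G$ is the surface group $\pi$.

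\smallskip
{\sc Step 1}: pointed graphs. Add colours $\dot u,\dot\xi$, and let $\epsilon$ be the derivation $u\mapsto\dot u$, $\xi\mapsto\dot\xi$. Extend $q+\p$ to the new colours so that it commutes with $\epsilon$:
$$
\begin{aligned}
\dot u&\mapsto-Q(u,\dot u)-\Delta_{\dot\xi}(u)-\Delta_\xi(\dot u),\\
\dot\xi&\mapsto\langle\dot\xi,Q(u,-)\rangle+\langle\xi,Q(\dot u,-)\rangle+\langle\xi\ot\dot\xi,\Delta(-)\rangle.
\end{aligned}
$$
Let $\Omega$ be the subcomplex of genus $g$ graphs with exactly one dotted vertex or face, and with all undotted vertices at least trivalent. The dot is a base point of $\Sigma_\Ga$, and $\epsilon:\sB'\to\Omega$ is a chain map.

Each term of these differentials composes a graph along one leg with a graph of genus zero. This replaces a disk in $\Sigma_\Ga$ by another disk, and the new disk contains the dot exactly when the old one does. A disk with at most one marked point has trivial mapping class group. So markings are carried along canonically, and compatibly with successive compositions. The identities above follow from associativity and from identities in genus zero, so they also hold for marked graphs.

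We thus get complexes $\sB'(W)$ for $\bar G$-modules $W$, and $\Omega(L)$ for $G$-modules $L$. Put $C(L)=\cP_g(1,0;L)$. All three functors are exact, because graphs have finite automorphism groups. By \eqref{coh} and Poincar\'e duality,
$$
H^e(C(L))=H_{6g-3-e}(G;L).
$$

{\sc Step 2}: the projection $\Omega(L)\to C(L)$ to graphs without undotted faces is a quasi-isomorphism. Indeed, filter by the number $r$ of undotted faces, and read $u$ as black and $\dot u$ as white. For $r\geq1$ the graded piece is the space of $\bS_r$-coinvariants of the cone of
$$
\cP_g(r,1;L)\to\cP_g(r+1,0;L),\qquad \dot u\mapsto-\Delta_{\dot\xi}(u).
$$
It is acyclic by Lemma \ref{nondeg}.

\smallskip
{\sc Step 3}: if $H^i(\pi;L)=0$ for $i>0$, then $\epsilon:\sB'(L^\pi)\to\Omega(L)$ is a quasi-isomorphism. Given a pointed graph, forget the dot, delete the univalent vertex and its edge if there is one, and smooth out the bivalent vertex if there is one. This gives a graph $\bar\Ga$ of $\sB'$. Filter both complexes by the number of edges of $\bar\Ga$.

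Triangulate $\Sigma_{\bar\Ga}$ by joining the centre of each face to its corners by rays. Up to automorphisms of $\bar\Ga$, the pointed graphs over $\bar\Ga$ correspond to the cells of this triangulation:
\begin{itemize}
\item a dotted face, or a dotted vertex of valence $\geq3$, gives a $0$-cell;
\item a dotted bivalent vertex gives an edge of $\bar\Ga$;
\item a dotted univalent vertex gives a ray if it is attached at a corner of $\bar\Ga$, and a triangle if it is attached to the middle of an edge.
\end{itemize}
The terms of the differential which preserve $\bar\Ga$ are the incidences of these cells. To see this, use edge lengths as coordinates. Vertex splittings correspond to the sides where the pendant edge, or one half of the subdivided edge, has length zero. The term $\langle\xi,Q(\dot u,-)\rangle$ has the opposite sign, and corresponds to the end where a ray reaches the centre of its face.

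The pointed markings over a given marking of $\bar\Ga$ form the universal cover of $\Sigma_{\bar\Ga}$. So the graded piece of $\Omega(L)$ is, up to a shift,
$$
\big(C^\bu(\Sigma_{\bar\Ga};L)\ot\det E(\bar\Ga)\big)_{\mathrm{Aut}\,\bar\Ga}.
$$
The map $\epsilon$ includes $L^\pi$ as the constant $0$-cochains. Since $H^\bu(\Sigma_{\bar\Ga};L)=H^\bu(\pi;L)=L^\pi$, the claim follows.

\smallskip
{\sc Step 4}: conclusion. Let $L$ be induced from the $\pi$-module $\K^\pi$ of all functions on $\pi$. As a $\pi$-module it is a direct sum of copies of $\K^\pi$. Hence it has no higher $\pi$-cohomology, and $L^\pi=\K[\bar G]$. By Shapiro's lemma and duality, $H_\bu(G;L)=H_\bu(\pi;\K^\pi)$ is $\K$ in degree $2$. By Steps 2 and 3 the composite
$$
\sB'(\K[\bar G])\stackrel{\rho}{\longrightarrow}C(\K[\bar G])\longrightarrow C(L)
$$
is a quasi-isomorphism. So $H^\bu(\sB'(\K[\bar G]))$ is $\K$ in degree $6g-5$, and $\rho$ maps it isomorphically onto $H_2(G;\K[\bar G])=H_2(\pi)$. By additivity, for each finitely generated projective $\bar G$-module $P$, the map $\rho$ identifies $H^\bu(\sB'(P))$ with $H_2(G;P)$.

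The group $\bar G$ has a subgroup of finite index with a finite classifying space (see \cite{Ha}). So $\K$ has a finite resolution $P_\bu$ by such modules. The spectral sequence of the double complex $C(P_\bu)$ is the Hochschild--Serre spectral sequence $H_i(\bar G;H_k(\pi))\Rightarrow H_{i+k}(G)$. We have shown that $\rho$ identifies the spectral sequence of $\sB'(P_\bu)$ with its top row $k=2$. Therefore $H^e(\sB')=H_{6g-5-e}(\bar G)$, and $\rho$ is the edge map $H_i(\bar G)\to H_{i+2}(G)$. This is the Gysin map, which is Poincar\'e dual to $p^*$.
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}
Part (i) follows from Remark \ref{reduction}, Lemma \ref{leading}, Theorem \ref{comparison} and Proposition \ref{even}.

\smallskip
(ii) By Theorem \ref{comparison} we must compute $H^\bu(\sB_1)$. Filter by the number $r$ of faces. The first page is the sign-isotypic part of $H_c^{\bu-r}(\cM_{1,r})$. We recall its computation (cf.\ \cite{CF}).

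A configuration with two equal points is fixed by a transposition, so allowing collisions does not change the sign part. The fibre over $E\in\cM_{1,1}$ then becomes $E^r/E$. Put $\V=H^1(E)$. The sign part of $H^\bu(E^r)$ is
$$
\bigoplus_{k=0}^2\wedge^k\big(H^0(E)\oplus H^2(E)\big)\ot \mathrm{Sym}^{r-k}\V[k-r]\ \simeq\ H^\bu(E)\ot \mathrm{Sym}^{r-1}\V[1-r].
$$
So the sign part of $H^\bu(E^r/E)$ is $\mathrm{Sym}^{r-1}\V[1-r]$, and the first page is $H_c^{\bu-2r+1}(\cM_{1,1};\mathrm{Sym}^{r-1}\V)$.

For $r=1$ this is $\K$ in degree $3$. For even $r$ it is zero. For odd $r\geq3$ it lies in degree $2r$ and has dimension $1+2\dim S_{r+1}$, by the Eichler--Shimura isomorphism. No two of the degrees $3,6,10,14,\ldots$ are adjacent, so the spectral sequence degenerates.

\smallskip
(iii) The space $\mathrm{Conf}_n(\mathbb C)$ is a principal bundle over $\cM_{0,1+n}$ for the affine group, and its cohomology is equivariantly $H^\bu(\cM_{0,1+n})\ot H^\bu(S^1)$. Its $\bS_n$-invariant part is $H^\bu(S^1)$ for $n\geq2$ \cite{Ar}. Hence both $H_c^\bu(\cM_{0,N})^{\bS_{N-1}}$ and $H_c^\bu(\cM_{0,N})^{\bS_N}$ equal $\K$ in degree $2N-6$.

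Filter $\ft_0^\mu$ by the number $m$ of faces. By the proof of Lemma \ref{untwist}, the graded piece is the stable part of $\cR_0(m;\{u,\ga\})$, antisymmetrized in the faces and shifted.
\begin{itemize}
\item For $m\geq3$, Lemma \ref{colour} gives $H_c^{\bu-1}(\cM_{0,m})^{\bS_m}$. This is one class, in degree $2m-5$.
\item For $m=2$, the stable part is the kernel of the map $y\mapsto0$. This map is left inverse to the quasi-isomorphism of Lemma \ref{colour}, so its kernel is acyclic.
\item For $m=1$, filter further by $n\geq2$. The space $H_c^{\bu-1}(\cM_{0,1+n})^{\bS_n}$ gives one class, in degree $2n-3$.
\end{itemize}
All these classes have odd degree, so they all survive. \hfill$\square$

\subsubsection{\bf Remark}
The morphism $j_{a,0,0}$ with $a\neq0$ is obtained, up to rescaling, from $\Theta=\Theta_1$. By Lemma \ref{untwist} its chain level deformation cohomology in genus $g\geq1$ is $\prod_{m\geq1}H_c^{\bu-1}(\cM_{g,m})^{\bS_m}$. So parts (i) and (ii) of Theorem B fail for $c=0$.

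\subsection{An application to odd graph complexes}\label{odd}
By \cite[Theorem 4.3.3]{MW} and the change of orientations in \cite[\S3.4]{Me}, there is a solution of $\{\Theta',\Theta'\}=0$ of the form $\Theta'=\sum_{m\ \rm odd}c_m\theta_m$ with all $c_m\neq0$. Here $\theta_m\in\cR_0[x;u]$ is the planar graph with two vertices joined by $m$ edges. The odd ribbon graph complex $\mathsf{RGC}_{0,1}$ is $(\cR[x;u],\{\Theta',-\})$, graded by the number of vertices minus one.

\subsubsection{\bf Corollary}
{\em For $g\geq1$ the genus $g$ part of $H^i(\mathsf{RGC}_{0,1})$ is $H^{i+2g}(\Def_g)$. For $g\geq2$ it is therefore $H_c^{i+2g-1}(\cM_g)$.}

\begin{proof}
After rescaling, Lemma \ref{untwist} applies to $\Theta'$. The resulting Maurer--Cartan element is non-degenerate, since $c_1c_3\neq0$.
\end{proof}

The canonical map of \cite[\S4.4]{Me} sends a class of degree $k$ and loop order $g$ in the odd graph complex $\mathsf{GC}^{\geq2}_{-1}$ to a class of degree $k+1$ and genus $g$ in the deformation complex.

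\subsubsection{\bf Corollary}
{\em For non-degenerate $\mu$ and $j$, this map is injective neither for $\fg^\mu$ nor for $\fh^j$.}

\begin{proof}
The polygon classes have loop order $1$ and degrees $4i$, $i\geq1$. By Theorem B(ii) all of them die in $\fg^\mu$.

For $\fh^j$ take the first polygon class. It is represented by an oriented square with two sources and two sinks \cite[\S4.5]{Me}. Since $b=0$, the sources go to $[\theta]$ and the sinks to $[Q]$, so the image lies in $H_c^4(\cM_{1,4})^{\bS_4}$. We show that this group is zero.

Filter the genus one part of $\mathsf{RGC}_{0,1}$ by faces. The first page is $H_c^k(\cM_{1,m})^{\bS_m}$, and the differentials raise $k$ by one and $m$ by a positive even number. Nothing leaves $(m,k)=(4,4)$, by \eqref{harer}. Nothing enters it, since $H_c^3(\cM_{1,2})=0$. So the group is a subquotient of $H^5(\Def_1)=0$.
\end{proof}

\subsection{Proof of Theorem C}
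We work in the cohomology of $\cT$. Let $z$ be a second face colour of degree $-1$, and put $z_\pm=z+\lambda_\pm x$. For a function, vector or covector $F(x,y)$ write $\hat F=F(x,t_z)$. By Lemma \ref{nondeg}, the map $F\mapsto\hat F$ identifies $\fh[1]$ with the space of functions in $\GRav[x,z;\emptyset]$ which vanish at $x=0$, that is, at $z_+=z_-$.

By the same lemma, composition with $t$ is a bijection from the genus zero covectors quadratic in $x,z$ to the genus zero vectors quadratic in $x,z$. So there is a unique derivation $\hat D$ with
$$
\hat Dx=\widehat{\{j,x\}},\qquad \hat Dt_z=\widehat{\{j,y\}}.
$$
By the chain rule it corresponds to the differential $\{j,-\}$. Lemma \ref{leading} gives $\hat Dt_{z_\pm}=-\half Q(t_{z_\pm},t_{z_\pm})$, so $\hat Dz_\pm$ involves only the colour $z_\pm$. The genus zero part of $\GRav(2,1)$ is spanned by $Q\circ t$. Hence $\hat Dz_\pm$ is a multiple of $\langle z_\pm,Q(t_{z_\pm},-)\rangle$.

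Let $\omega\in\cT_g(N,0)$ be a cocycle, and write $\omega(z_\pm)$ for its class with all faces coloured by $z_\pm$. Then $\hat D\,\omega(z_\pm)$ is a multiple of $\sum_iQ\circ_i\omega$, with its input composed with $t_{z_\pm}$ and all faces coloured by $z_\pm$. But $\sum_iQ\circ_i\omega$ is exact. Indeed, view $\omega$ as a cocycle of $\cR_g(N;\{u\})\subset\cR_g(N;\{u,\ga\})$, put $u=\ga+y$, and take the part of $q\omega=0$ linear in $y$. So $\hat D$ kills all functions of $z_+$ alone and all functions of $z_-$ alone.

Consequently $\omega(z_+)-\omega(z_-)$ is a cocycle of $\fh^j$. Setting $z_-=0$ commutes with $\hat D$, so it kills all coboundaries, while it sends this cocycle to $\omega(z_+)$. The functions $\omega(z_+)$ form the space $\prod_NH_c^\bu(\cM_{g,N})^{\bS_N}$, which proves the theorem. This space is infinite-dimensional because it contains the top class of each $\cM_{g,N}$. \hfill$\square$

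\subsection{Proof of Theorem D}
Suppose that $\cP$ and $\GRav$ are connected by a zigzag of quasi-isomorphisms of dg properads. Apply the functor $\cQ\mapsto\cQ[x;y][-1]$, and filter by $m+n-2$. We get a zigzag of filtered quasi-isomorphisms of complete dg Lie algebras between $\fg$ and $\fh$. By the Goldman--Millson theorem \cite{DR}, each of them is bijective on gauge classes of Maurer--Cartan elements of positive filtration. Each also remains a quasi-isomorphism after twisting.

Take a non-degenerate $\mu\in\fg$ with class $j$. Then $\fg^\mu$ is quasi-isomorphic to $\fh^{j'}$, where $j'$ is the image of $j$ under an automorphism of $\GRav$. So $j'$ is non-degenerate, and by Remark \ref{reduction}
$$
\dim H^k(\fg^\mu)=\dim H^k(\fh^j)\quad\text{for all }k.
$$
These dimensions are finite by \eqref{harer}.

In each genus, the filtration of $\fg_g^\mu$ by $m+n$ has second page $H^\bu(\fh_g^j)$. Hence $\dim H^k(\fg_g^\mu)\leq\dim H^k(\fh_g^j)$. The sums over $g$ agree, so equality holds for all $g$ and $k$. For $g=2$ this contradicts Theorems B and C. \hfill$\square$

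\end{document}
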